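\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\des}{\mathsf{des}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\fmaj}{\mathsf{fmaj}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TB}{\widetilde{\mathcal{T}}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{center}
{\Large\bf The $q$-$\gamma$-expansions of Eulerian polynomials\\[4pt] via a $q$-difference operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Ding, Wang and Yan recently showed that the coefficients $a_{n,k}(q)$ and $b_{n,k}(q)$ in the Han--Jouhet--Zeng expansions of the $q$-Eulerian polynomials of types $A$ and $B$ enumerate increasing binary trees. We give a short proof of their theorems, from the definitions and for both types at once. It has two steps:
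\begin{itemize}
\item erase one bit at each node with a single child, and list the ways in which the resulting object can grow;
\item check, by one quadratic identity, that a $q$-difference operator follows the same growth rule.
\end{itemize}
No insertion bijection is needed, and the Han--Jouhet--Zeng expansions are obtained rather than assumed. The growth rule also gives the interpretations of the reduced coefficients and the positivity of the $q$-secant polynomials $G^*_{2n}(q)$.

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\mathfrak S_n$ and $\mathcal B_n$ be the sets of permutations and of signed permutations of $[n]$. For such a word $\pi=\pi_1\cdots\pi_n$, put $\pi_0=0$ and call $i\in\{0,\dots,n-1\}$ a \emph{descent} if $\pi_i>\pi_{i+1}$. The number of descents is denoted by $\des(\pi)$, or by $\des_B(\pi)$ in the signed case, and their sum by $\maj(\pi)$. The \emph{flag major index} \cite{ABR} is $\fmaj(\pi)=2\maj(\pi)+\mathsf{neg}(\pi)$, where $\mathsf{neg}$ counts negative letters. The $q$-Eulerian polynomials of types $A$ and $B$ are
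\[
A_n(t,q)=\sum_{\pi\in\mathfrak S_n}t^{\des(\pi)}q^{\maj(\pi)},\qquad
B_n(t,q)=\sum_{\pi\in\mathcal B_n}t^{\des_B(\pi)}q^{\fmaj(\pi)}.
\]
Let $[j]_q=(1-q^j)/(1-q)$ and $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$. The classical identities
\begin{equation}\label{eq:carlitz}
\frac{A_n(t,q)}{(t;q)_{n+1}}=\sum_{j\ge0}[j+1]_q^n\,t^j,\qquad
\frac{B_n(t,q)}{(t;q^2)_{n+1}}=\sum_{j\ge0}[2j+1]_q^n\,t^j
\end{equation}
are due to MacMahon \cite{Mac} and Carlitz \cite{Car}, and to Chow and Gessel \cite{CG}, respectively. Their short standard proof is recalled at the end of Section~\ref{sec:op}.

Foata and Sch\"utzenberger \cite{FS70} proved that $A_n(t,1)$ is \emph{$\gamma$-positive}, that is, a nonnegative combination of the polynomials $t^{k-1}(1+t)^{n+1-2k}$. Foata and Strehl \cite{FS74} explained this by a group action; see \cite{Ath} for a survey. Han, Jouhet and Zeng found the following $q$-analogues.

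\begin{theorem}[\cite{HJZ}, Theorems 1 and 5]\label{thm:HJZ}
For $n\ge1$ there are $a_{n,k}(q),b_{n,k}(q)\in\mathbb N[q]$ with
\begin{align}
A_n(t,q)&=\sum_{k=1}^{\lfloor (n+1)/2\rfloor}a_{n,k}(q)\,t^{k-1}(-tq^k;q)_{n+1-2k},\label{eq:HJZA}\\
B_n(t,q)&=\sum_{k=0}^{\lfloor n/2\rfloor}b_{n,k}(q)\,t^{k}(-tq^{2k+1};q^2)_{n-2k}.\label{eq:HJZB}
\end{align}
\end{theorem}

The coefficients are unique, because the polynomials that they multiply begin with distinct powers of $t$. Problem 11 of \cite{HJZ} asks what they count, and Ding, Wang and Yan \cite{DWY} answered it with increasing binary trees. In type $A$, their proof combines a generalized Foata--Strehl action, Carlitz's insertion bijection, and a four-case insertion bijection for trees. In type $B$, it combines a second action with a recurrence and then invokes Theorem~\ref{thm:HJZ}. That theorem is proved in \cite{HJZ}, one type at a time, by expanding with the $q$-binomial theorem and comparing coefficients.

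The purpose of this paper is to replace these arguments by a single induction. The trees, the statistics and the theorems of Section~\ref{sec:main} all belong to \cite{DWY}; our contribution is the proof, which uses no result of \cite{DWY} or \cite{HJZ}. It does not produce the explicit bijection between permutations and trees that is an intermediate step in \cite{DWY}.

Several ingredients have earlier sources. The fibres of our erasing map are the orbits of the actions in \cite{DWY}, and Lemma~\ref{lem:grow} condenses the invariance and counting arguments of \cite[Lemmas 3.2, 5.1 and 5.3]{DWY}. The use of $q$-difference operators for $q$-Eulerian polynomials is standard \cite[Section 8]{FH}; see \cite{HJX,Ma} for recent related work. Our Lemma~\ref{lem:op} is an operator form of the coefficient identities checked in \cite{HJZ}, and it is this form that removes the $q$-binomial coefficients and unites the two types. For $q=1$ in type $A$, the argument reduces to the grammatical proof of $\gamma$-positivity of Ma, Ma and Yeh \cite{MMY}, read on $0$-$1$-$2$ increasing plane trees as by Chen and Fu \cite{CF}.

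\section{Main results}\label{sec:main}

In a \emph{binary tree}, every node has at most one left child and at most one right child. A node with exactly one child is called a \emph{singleton}. We write $\leaf(T)$ for the number of leaves of $T$ and $\lft(T)$ for the number of its left edges.

\begin{definition}[Trees of type $A$]
Let $\T_n$ be the set of binary trees whose nodes are labeled bijectively by $[n]$, each child having a larger label than its parent.
\end{definition}

The one-node tree has $\alpha=0$. For $T\in\T_n$ with $n\ge2$, deleting the leaf $n$ gives a tree $T'$. Let $\ell_1<\dots<\ell_h$ be the leaves of $T'$ and $u_1<\dots<u_m$ its singletons. Then
\begin{equation}\label{eq:alphaA}
\alpha(T)-\alpha(T')=
\begin{cases}
i-1&\text{if $n$ is a child of $\ell_i$},\\
h+m-i&\text{if $n$ is the left child of $u_i$},\\
2h+i-1&\text{if $n$ is the right child of $u_i$}.
\end{cases}
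\end{equation}
Put $\beta_i=1$ if the $i$-th smallest singleton of $T$ has a left child, and $\beta_i=0$ if it has a right child. Define
\[
\maj(T)=\alpha(T)+\sum_i\bigl(\leaf(T)+i-1\bigr)\beta_i .
\]
Let $\T^*_{n,k}$ consist of the trees in $\T_n$ with $k$ leaves and with all $\beta_i=0$.

\begin{theorem}[\cite{DWY}, Theorem 2.2]\label{thm:A}
For $n\ge1$,
\[
A_n(t,q)=\sum_{T\in\T_n}t^{\lft(T)}q^{\maj(T)}
=\sum_{k=1}^{\lfloor (n+1)/2\rfloor}a_{n,k}(q)\,t^{k-1}(-tq^k;q)_{n+1-2k},
\]
where $a_{n,k}(q)=\sum_{T\in\T^*_{n,k}}q^{\alpha(T)}$.
\end{theorem}

\begin{example}
Let the root $1$ have left child $3$ and right child $2$, and let $4$ be the left child of $3$. The nodes $2,3,4$ contribute $0,1,1$ to $\alpha$. So $\alpha=2$, $\maj=4$ and $\lft=2$.
\end{example}

A tree in $\T_n$ is an \emph{Andr\'e tree} if the smallest child of every internal node is on the right. Let $\mathcal{AT}_{n,k}$ be the set of those with $k$ leaves.

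\begin{theorem}[\cite{DWY}, Theorem 2.5]\label{thm:d}
For $n,k\ge1$ we have $a_{n,k}(q)=(-q;q)_{k-1}\sum_{T\in\mathcal{AT}_{n,k}}q^{\alpha(T)}$.
\end{theorem}

\begin{definition}[Trees of type $B$]
Let $\TB_n$ be the set of binary trees with $n+1$ nodes, labeled as follows. The maximal path of right edges from the root ends at a leaf labeled $\infty$. The other nodes carry signed integers, whose absolute values form $[n]$ and increase away from the root.
\end{definition}

The one-node tree has $\alpha_B=0$. For $T\in\TB_n$ with $n\ge1$, the node $\pm n$ is either the parent of $\infty$ or a leaf. In the first case, form $T'$ by deleting $\infty$ and renaming $\pm n$ as $\infty$. In the second, form $T'$ by deleting $\pm n$; if its parent thereby becomes a leaf, that parent takes the sign of $\pm n$.

Let $\ell_1<\dots<\ell_k$ be the finite leaves of $T'$, and let $u_1,\dots,u_m$ be its singletons in order of absolute value. Put $h=2\leaf(T')-1=2k+1$. Let $\eta=1$ if $T$ contains $-n$, and $\eta=0$ otherwise. Then
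\begin{equation}\label{eq:alphaB}
\alpha_B(T)-\alpha_B(T')=
\begin{cases}
2i-2&\text{if $\pm n$ is the left child of $\pm\ell_i$},\\
2i-1&\text{if $\pm n$ is the right child of $\pm\ell_i$},\\
h-1&\text{if $\pm n$ is the parent of $\infty$},\\
h+2(m-i)+\eta&\text{if $\pm n$ is a child of $u_i$ and $u_i>0$},\\
2h+2(i-1)+\eta&\text{if $\pm n$ is a child of $u_i$ and $u_i<0$}.
\end{cases}
\end{equation}
Put $\epsilon_i=1$ if the $i$-th singleton of $T$, in order of absolute value, is negative, and $\epsilon_i=0$ if it is positive. Define
\[
\fmaj(T)=\alpha_B(T)+\sum_i\bigl(2\leaf(T)+2i-3\bigr)\epsilon_i,\qquad
\omega(T)=\leaf(T)-1+\sum_i\epsilon_i .
\]
Let $\TB^*_{n,k}$ consist of the trees in $\TB_n$ with $k+1$ leaves and with all $\epsilon_i=0$.

\begin{theorem}[\cite{DWY}, Theorem 2.7]\label{thm:B}
For $n\ge1$,
\[
B_n(t,q)=\sum_{T\in\TB_n}t^{\omega(T)}q^{\fmaj(T)}
=\sum_{k=0}^{\lfloor n/2\rfloor}b_{n,k}(q)\,t^{k}(-tq^{2k+1};q^2)_{n-2k},
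\]
where $b_{n,k}(q)=\sum_{T\in\TB^*_{n,k}}q^{\alpha_B(T)}$.
\end{theorem}

Let $\mathsf{NT}_{n,k}$ consist of the trees in $\TB_n$ with $k+1$ leaves and no negative label.

\begin{theorem}[\cite{DWY}, Theorem 2.9]\label{thm:e}
For $n,k\ge1$ we have $b_{n,k}(q)=(1+q)^k(-q;q^2)_k\sum_{T\in\mathsf{NT}_{n,k}}q^{\alpha_B(T)}$.
\end{theorem}

The last result settles Conjecture 8 of \cite{HJZ}, which concerns the $q$-secant numbers
\[
G^*_{2n}(q)=\frac{(-1)^nq^{n(n+1)}B_{2n}(-q^{-2n-1},q)}{(1+q)^n(-q;q^2)_n},\qquad G^*_0(q)=1.
\]

\begin{theorem}[\cite{DWY}, Theorem 2.11]\label{thm:G}
For $n\ge1$ we have $G^*_{2n}(q)=\sum_{T\in\mathsf{NT}_{2n,n}}q^{\alpha_B(T)-n^2}$. This is a polynomial of degree $n(n-1)$ in which each of $1,q,\dots,q^{n(n-1)}$ has a positive coefficient.
\end{theorem}

Section~\ref{sec:skel} establishes the growth rule for the trees. Section~\ref{sec:op} matches it with the operator and proves Theorems~\ref{thm:A} and~\ref{thm:B}. The other three theorems are deduced in Section~\ref{sec:div}.

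\section{Skeletons of increasing binary trees}\label{sec:skel}

From now on we treat the two types together. We put $r=1$ in type $A$ and $r=2$ in type $B$, and write $\alpha$ for $\alpha_B$ as well. A tree with $k+1$ leaves and $m$ singletons is said to have \emph{profile} $(k,m)$, and we always put $h=rk+1$, in agreement with \eqref{eq:alphaA} and \eqref{eq:alphaB}. Such a tree has $k$ nodes with two children, so it has $2k+m+1$ nodes in all. Hence
\begin{equation}\label{eq:size}
r(n+1)=2h+rm .
\end{equation}

The \emph{skeleton} of a tree is obtained by erasing one bit at each singleton: the side of its child in type $A$, and its sign in type $B$. Let $\K_n$ be the set of skeletons of the trees in $\T_n$, or in $\TB_n$, according to the type.

\begin{lemma}\label{lem:grow}
{\rm(i)} The skeleton $S$ of a tree $T$ determines $\alpha(T)$ and the skeleton of $T'$. We may therefore denote these by $\alpha(S)$ and $S'$.

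{\rm(ii)} Let $S\in\K_{n-1}$ have profile $(k,m)$. Each $R\in\K_n$ with $R'=S$ has profile $(k,m+1)$ or $(k+1,m-1)$. The sums of $q^{\alpha(R)-\alpha(S)}$ over these two classes are, respectively,
\[
[h]_q\qquad\text{and}\qquad(q^h+q^{2h})[rm]_q .
\]
\end{lemma}

\begin{proof}
(i) In type $A$, the only side used in \eqref{eq:alphaA} is that of $n$, and only when $n$ has a sibling. In type $B$, the only signs used in \eqref{eq:alphaB} are those of leaves of $T$, and that of the parent of $\pm n$ when it has two children. (A leaf of $T'$ has either its sign in $T$ or the sign of the deleted leaf.) None of these bits is erased. Thus $S$ determines both $\alpha(T)-\alpha(T')$ and the skeleton of $T'$, and induction on $n$ gives (i).

(ii) We list the ways to undo the deletion, and read the increments from \eqref{eq:alphaA} and \eqref{eq:alphaB}.

\emph{Moves that create a singleton.} In type $A$, attach $n$ to one of the $h$ leaves; there is no side to choose. In type $B$, either attach $\pm n$ on one of the two sides of one of the $k$ finite leaves, which passes its sign to the new node, or insert an unsigned $n$ just above $\infty$. In both types the increments are $0,1,\dots,h-1$, each occurring once.

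\emph{Moves that create a leaf.} Give a singleton $u_i$ a second child. In type $A$, we choose the side of the new child $n$, and the old child takes the other side. In type $B$, we choose the signs of $u_i$ and of $\pm n$. The choices ``left'' in type $A$ and ``$u_i>0$'' in type $B$ give the increments $h+j$, and the opposite choices give $2h+j$. In each case $j$ runs once through $0,1,\dots,rm-1$.
\end{proof}

Now fix a skeleton $S$ of profile $(k,m)$. Its $2^m$ trees are obtained by choosing the bits $\beta_i$, or $\epsilon_i$, freely. When all bits are $0$, the pair $(\lft,\maj)$, or $(\omega,\fmaj)$, equals $(k,\alpha(S))$. Changing the $i$-th bit to $1$ adds $(1,\,h+r(i-1))$ to it. So these trees contribute
\begin{equation}\label{eq:fibre}
q^{\alpha(S)}\,t^k\,(-tq^h;q^r)_m
\end{equation}
to the sum over $\T_n$ in Theorem~\ref{thm:A}, or to the sum over $\TB_n$ in Theorem~\ref{thm:B}. Exactly one of them lies in $\T^*_{n,k+1}$, or in $\TB^*_{n,k}$.

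\section{A $q$-difference operator}\label{sec:op}

In this section we show that the expressions \eqref{eq:fibre} add up to the $q$-Eulerian polynomial. On power series in $t$ over $\mathbb Q(q)$, define
\[
Df(t)=\frac{f(t)-qf(q^rt)}{1-q},\qquad\text{so that}\qquad Dt^j=[rj+1]_q\,t^j .
\]
For $k,m\ge0$, with $h=rk+1$ and with $n$ given by \eqref{eq:size}, let
\[
F_{k,m}(t)=\frac{t^k(-tq^h;q^r)_m}{(t;q^r)_{n+1}} .
\]

\begin{lemma}\label{lem:op}
We have
\[
DF_{k,m}=[h]_q\,F_{k,m+1}+(q^h+q^{2h})[rm]_q\,F_{k+1,m-1},
\]
where the last term is absent if $m=0$.
\end{lemma}

\begin{proof}
Put $x=q^h$ and $y=q^{rm}$, so that $q^{r(n+1)}=x^2y$ by \eqref{eq:size}. Cancelling common factors gives
\begin{gather*}
\frac{qF_{k,m}(q^rt)}{F_{k,m}(t)}=\frac{x(1-t)(1+txy)}{(1+tx)(1-tx^2y)},\\[4pt]
\frac{F_{k,m+1}}{F_{k,m}}=\frac{1+txy}{1-tx^2y},\qquad
\frac{F_{k+1,m-1}}{F_{k,m}}=\frac{t}{(1+tx)(1-tx^2y)}\quad(m\ge1).
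\end{gather*}
After multiplication by $(1-q)(1+tx)(1-tx^2y)/F_{k,m}$, the claim reads
\[
(1+tx)(1-tx^2y)-x(1-t)(1+txy)=(1-x)(1+tx)(1+txy)+tx(1+x)(1-y).
\]
Both sides equal $(1-x)(1+t^2x^2y)+2tx(1-xy)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Give a skeleton $S$ of profile $(k,m)$ the weight $\wt(S)=q^{\alpha(S)}F_{k,m}$. Lemmas~\ref{lem:grow} and~\ref{lem:op} together say that
\[
D\,\wt(S)=\sum_{R:\,R'=S}\wt(R).
\]
It follows by induction on $n$ that
\begin{equation}\label{eq:main}
\sum_{S\in\K_n}\wt(S)=\sum_{j\ge0}[rj+1]_q^n\,t^j .
\end{equation}
Indeed, $D$ carries each side of \eqref{eq:main} from $n$ to $n+1$. The induction starts at the one-node skeleton, where both sides are $1/((1-t)(1-tq))$ in type $A$ (with $n=1$) and $1/(1-t)$ in type $B$ (with $n=0$).

Multiply \eqref{eq:main} by $(t;q^r)_{n+1}$. By \eqref{eq:carlitz}, the right side becomes $A_n(t,q)$ or $B_n(t,q)$. The left side becomes the sum of \eqref{eq:fibre} over $\K_n$, which is the sum over all trees. This is the first equality of each theorem. Grouping the skeletons by $k$, and representing each by its tree in $\T^*_{n,k+1}$ or $\TB^*_{n,k}$, gives the second equality with the stated coefficients.
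\end{proof}

In particular, we have reproved Theorem~\ref{thm:HJZ}. The recurrences given in \cite{HJZ} for $a_{n,k}(q)$ and $b_{n,k}(q)$ are Lemma~\ref{lem:grow}(ii) summed over $S$.

For completeness, we recall the sorting argument behind \eqref{eq:carlitz}. In type $B$, give each letter of $[n]$ a sign and a level $\lambda\in\{0,\dots,j\}$, with level $j$ forbidden to negative letters. Weight a positive letter by $q^{2\lambda}$ and a negative one by $q^{2\lambda+1}$. The total weight is $[2j+1]_q^n$. List the signed letters by decreasing level, and in increasing order within a level. This encodes the assignment bijectively by $\pi\in\mathcal B_n$ and a sequence
\[
j=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_n\ge\lambda_{n+1}=0
\]
with $\lambda_i>\lambda_{i+1}$ at each descent $i$ of $\pi$. Since
$t^jq^{2(\lambda_1+\dots+\lambda_n)}=\prod_{i=0}^n(tq^{2i})^{\lambda_i-\lambda_{i+1}}$,
summing over the differences $\lambda_i-\lambda_{i+1}$ shows that $\pi$ contributes $t^{\des_B(\pi)}q^{\fmaj(\pi)}/(t;q^2)_{n+1}$. For type $A$, use only positive letters, with weight $q^\lambda$.

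\section{The reduced coefficients and the $q$-secant numbers}\label{sec:div}

By Lemma~\ref{lem:grow}, every skeleton is built from the one-node skeleton by a unique sequence of moves. Record this sequence as a word, writing $U$ for a move that creates a singleton and $V$ for a move that creates a leaf. The word determines the profile $(k,m)$ before each move: $k$ is the number of earlier $V$'s, and $m+k$ is the number of earlier $U$'s.

\begin{proof}[Proof of Theorems~\ref{thm:d} and~\ref{thm:e}]
Call a $V$-move \emph{plain} if the new node is a left child (type $A$), or if both chosen signs are positive (type $B$). The new node of a $V$-move is the larger of two siblings. Hence a tree in $\T^*_{n,k+1}$ is an Andr\'e tree exactly when all $V$-moves of its skeleton are plain. In type $B$, negative labels are created precisely by the $V$-moves that are not plain, and later moves never reduce their number. Hence a tree in $\TB^*_{n,k}$ lies in $\mathsf{NT}_{n,k}$ under the same condition. Note also that $\mathcal{AT}_{n,k+1}\subseteq\T^*_{n,k+1}$ and $\mathsf{NT}_{n,k}\subseteq\TB^*_{n,k}$.

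At a given profile, the plain moves have increments $h+r(m-i)$ for $1\le i\le m$, so they contribute $q^h[m]_{q^r}$. All $V$-moves together contribute
\[
(q^h+q^{2h})[rm]_q=[r]_q(1+q^h)\cdot q^h[m]_{q^r}.
\]
In a word with $k$ letters $V$, these letters occur at $h=1,\,r+1,\,\dots,\,r(k-1)+1$. So for each such word, allowing all $V$-moves instead of only plain ones multiplies the enumerator by $[r]_q^k(-q;q^r)_k$. Summing over the words gives Theorem~\ref{thm:d} for $r=1$ (with $k+1$ in place of $k$) and Theorem~\ref{thm:e} for $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
In the expansion \eqref{eq:HJZB} of $B_{2n}(t,q)$, every term with $k<n$ has the factor $1+tq^{2n+1}$. Therefore $B_{2n}(-q^{-2n-1},q)=(-1)^nq^{-n(2n+1)}b_{2n,n}(q)$, and Theorem~\ref{thm:e} gives the stated formula for $G^*_{2n}(q)$.

The words of the trees in $\mathsf{NT}_{2n,n}$ are the Dyck words with $n$ letters $U$ and $n$ letters $V$. The factors $q^h$ from their plain moves multiply to $q^{1+3+\dots+(2n-1)}=q^{n^2}$. Hence
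\[
G^*_{2n}(q)=\sum_{w\text{ Dyck}}\ \prod_{U\text{ in }w}[2k+1]_q\prod_{V\text{ in }w}[m]_{q^2},
\]
where $(k,m)$ is the profile before the letter in question. The factor of a letter $U$ has degree twice the number of earlier $V$'s. The factor of the $j$-th letter $V$ has degree $2(m-1)$, which is twice the number of earlier $U$'s, minus $2j$. Each of the $n^2$ pairs consisting of a $U$ and a $V$ is counted once here, so every summand has degree $2n^2-n(n+1)=n(n-1)$. All summands have nonnegative coefficients. The word $(UV)^n$ contributes $[1]_q[3]_q\cdots[2n-1]_q$, which already contains every power of $q$ from $1$ to $q^{n(n-1)}$.
\end{proof}

\end{document}
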